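\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Lossless expansion on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $\Sigma$ consists of the free generators of a subgroup of $\SL_2(\ZZ)$ with critical exponent less than $1/2$, together with their inverses, then every measurable $A\subset\RR^2/\ZZ^2$ satisfies
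$$\mu(A\cup\Sigma A)\geq(|\Sigma|-1-o(1))\,\mu(A)$$
as $\mu(A)\to0$. This is best possible and appears to be the first example of lossless expansion for an action by diffeomorphisms of a compact manifold. The question goes back to a conjecture of Linial on the exact expansion of the two shears underlying the Margulis expanders. We disprove that conjecture at every measure, show that its asymptotic analogue for the $k$th powers of the shears holds up to an error exponentially small in $k$ and improve on the spectral bound for the shears themselves.
\end{abstract}

\section{Introduction}

Let $\TT=\RR^2/\ZZ^2$, with Lebesgue measure $\mu$, and let
$$S(x,y)=(x,x+y),\qquad T(x,y)=(x+y,y).$$
The expanders of Margulis~\cite{Ma} and Gabber and Galil~\cite{GG} are discrete forms of the fact that no subset of $\TT$ of measure at most $1/2$ is almost invariant under both of these maps. The standard proofs are spectral and say little about which sets expand least. The following prediction is recorded in the survey of Hoory, Linial and Wigderson~\cite[Section~4]{HLW}.

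\begin{conj}[Linial]\label{conj:linial}
Every measurable $A\subset\TT$ with $\mu(A)\leq1/2$ satisfies
$$\mu(A\cup SA\cup TA)\geq\tfrac43\mu(A)\quad\text{and}\quad\mu(A\cup SA\cup S^{-1}A\cup TA\cup T^{-1}A)\geq2\mu(A).$$
\end{conj}

Equality holds for a small hexagon and a small square, respectively, centred at the origin, and Linial and London~\cite{LL} used symmetrisation to prove the analogous inequalities in the plane. On the torus, however, both inequalities are false. For $0<t\leq1/3$, let $A_1,A_2,A_3,A_4$ be the strips on which $x$, $y$, $x+y$ and $x-y$, respectively, are within $t$ of an integer. Each has measure $2t$, any two meet in measure $4t^2$ and $A_1\cap A_2$ meets each of $A_3$ and $A_4$ in measure $3t^2$. Therefore,
$$\mu(A_1\cup A_2)=4t-4t^2,\qquad\mu(A_1\cup A_2\cup A_3)=6t-9t^2,\qquad\mu(A_1\cup\dots\cup A_4)\leq8t-14t^2.$$
The union of all four strips is $A\cup SA\cup TA$ when $A=A_1\cup A_2\cup A_3$ and is $A\cup S^{\pm1}A\cup T^{\pm1}A$ when $A=A_1\cup A_2$. Since $8t-14t^2$ is smaller than both $\frac43(6t-9t^2)$ and $2(4t-4t^2)$, each half of Conjecture~\ref{conj:linial} fails at every measure in $(0,1/2]$.

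These examples miss the conjectured constants only by $O(\mu(A))$, so they leave intact the principle behind the conjecture, that sets of very small measure should expand as well as finite subsets of the Cayley graph. We will study this principle when the Cayley graph is a tree.

\begin{defn}
A finite symmetric set $\Sigma\subset\GL_2(\ZZ)$ of size $d\geq3$ is \textit{tree-like} if no non-empty reduced word in $\Sigma$ equals $\pm I$, where a word is reduced if no letter is next to its inverse. We write $\Gamma$ for the group generated by $\Sigma$ and $\Gamma_n$ for the set of reduced words of length $n$. For $A\subset\TT$ of positive measure, we set
$$\deg_A(x)=|\{s\in\Sigma:sx\in A\}|,\qquad\bar d(A)=\frac1{\mu(A)}\int_A\deg_A\,d\mu.$$
\end{defn}

Finite subtrees have average degree arbitrarily close to $2$. By taking the images of a tiny set under the elements of such a subtree, we see that the most one can hope for is that $\bar d(A)\leq2+o(1)$ as $\mu(A)\to0$. Following Greb\'ik and Lutz~\cite{GL}, we call a measure-preserving action with this property a \textit{lossless expander}. Bernoulli shifts are lossless expanders (see Cs\'oka, Mester and Pete~\cite{CMP} and Fr\k{a}czyk~\cite{Fr}), as are the limits of suitable towers of random lifts~\cite{GL}. All of these examples are made from independent random variables, and the proofs in~\cite{CMP,GL} use an edge--vertex entropy inequality~\cite{BGH} that fails on $\TT$. Indeed, for the partition into $n^2$ squares, the entropies at a vertex and along an edge are both $2\log n+O(1)$.

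For the torus, the benchmark is the spectral bound. The mean-zero spectrum is no larger than that of the tree and, in this situation, the method of Kahale~\cite{Ka} gives $\bar d(A)\leq1+\sqrt{d-1}+o(1)$. There are Ramanujan graphs for which this is tight~\cite{KK}, so any improvement has to use more than the spectral gap. A qualitative relative of lossless expansion is also known, namely, Ozawa's solidity theorem for $\ZZ^2\rtimes\SL_2(\ZZ)$~\cite{Oz}, but this gives no bound that is uniform over small sets.

Our main result replaces $\sqrt{d-1}$ by a quantity that depends on the sizes of the matrices, namely,
$$\theta(\Sigma)=\limsup_{n\to\infty}\Big(\sum_{g\in\Gamma_n}\|g\|^{-1}\Big)^{1/n}.$$

\begin{thm}\label{thm:main}
Suppose that $\Sigma\subset\GL_2(\ZZ)$ is tree-like and $d_0>1+\max(1,\theta(\Sigma))$. Then there is $\delta>0$ such that $\bar d(A)\leq d_0$ for every measurable $A\subset\TT$ with $0<\mu(A)\leq\delta$.
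\end{thm}

If the critical exponent of $\Gamma$ is less than $1/2$, then $\sum_{g\in\Gamma}\|g\|^{-1}$ converges and so $\theta(\Sigma)\leq1$. For such groups, we obtain the optimal bound.

\begin{cor}\label{cor:lossless}
If $\Sigma$ is tree-like and $\theta(\Sigma)\leq1$, then the action of $\Gamma$ on $\TT$ is a lossless expander and $\mu(A\cup\Sigma A)\geq(d-1-o(1))\mu(A)$ as $\mu(A)\to0$. This applies, for instance, when $\Sigma$ consists of
$$\begin{pmatrix}10&3\\3&1\end{pmatrix},\qquad\begin{pmatrix}10&-3\\-3&1\end{pmatrix}$$
and their inverses.
\end{cor}

The theorem also has consequences for the shears.

\begin{cor}\label{cor:shears}
The following statements hold as $\mu(A)\to0$.
\begin{enumerate}
\item If $k\geq3$ and $\Sigma=\{S^{\pm k},T^{\pm k}\}$, then $\bar d(A)\leq2+(e^{(k-1)/2}-1)^{-1}+o(1)$.
\item $\mu(A\cup S^{\pm1}A\cup T^{\pm1}A)\geq\frac32\mu(A)$ once $\mu(A)$ is sufficiently small.
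\end{enumerate}
\end{cor}

The spectral bound gives $1+\sqrt3$ for every $k$ in the first statement and $1.485\ldots$ in the second. We do not know whether $3/2$ can be replaced by $2-o(1)$.

The proof of Theorem~\ref{thm:main} has three steps. In Section~\ref{sec:entropy}, we smooth a set by Gaussians of every size and shape and sum the resulting entropies over the sizes. This produces an almost concave function on the hyperbolic plane, whose Laplacian, which we call the energy, controls its gradient. In Section~\ref{sec:energy}, we show that a set of average degree bounded away from $2$ contains a core of bounded energy, however small its measure. In Section~\ref{sec:degree}, we deduce that this core consists mostly of well-separated, roughly round clusters. A matrix $g$ can move only about a $\|g\|^{-1}$ fraction of one such cluster into another, which is where $\theta(\Sigma)$ enters. The corollaries are proved in Section~\ref{sec:apps}.

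The process used in Section~\ref{sec:entropy} is a form of Eldan's stochastic localisation~\cite{El} and our comparison of its two martingale parts is modelled on the probabilistic treatment of the Beurling transform~\cite{BW}. The general strategy of following a measure through many scales is familiar from the work of Bourgain, Furman, Lindenstrauss and Mozes~\cite{BFLM} and Hochman~\cite{Ho}, though we will not need their results.

\section{A Harnack inequality for entropy}\label{sec:entropy}

We write $a\lesssim b$ or $a=O(b)$ to mean that $|a|\leq Cb$, indicating any dependence of $C$ by a subscript. All sets are measurable.

Let $\HH$ be the set of positive-definite $2\times2$ matrices of determinant $1$, with base point $o=I$. We give $\HH$ the hyperbolic metric in which $s\mapsto\diag(e^s,e^{-s})$ is a unit-speed geodesic, so that $\GL_2(\ZZ)$ acts isometrically by $g\cdot z=gzg^{\mathsf T}$. Note that $\dist(z,z')\leq r$ implies that $e^{-r}z\preceq z'\preceq e^rz$.

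Let $X$ be uniformly distributed on a set $P\subset\TT$ of positive measure. For $K$ positive definite, let $p_K$ be the density on $\TT$ of the sum of $X$ and an independent centred Gaussian with covariance $K$ and let $D_P(K)=\int_\TT p_K\log p_K$. This is non-increasing in $K$. Fix $U>0$ and define
$$\psi_P(z)=\int_{-U}^UD_P(e^{-\tau}z)\,d\tau,\qquad\Psi_P=\mu(P)\psi_P,$$
with $\Psi_P=0$ if $P$ is null. None of our constants will depend on $P$ or $U$. These functions are smooth on $\HH$ and
\begin{equation}\label{eq:equiv}
\Psi_{gP}(g\cdot z)=\Psi_P(z)
\end{equation}
for all $g\in\GL_2(\ZZ)$. They are also almost additive in $P$.

\begin{lem}\label{lem:add}
If $P$ is partitioned into $P_1,\dots,P_k$, then $\Psi_P-\sum_i\Psi_{P_i}$ is Lipschitz with constant $\mu(P)\log k$.
\end{lem}

\begin{proof}
Let $i(K)$ be the mutual information between the part containing $X$ and the sum of $X$ and a Gaussian with covariance $K$. Then $\sum_j\mu(P_j)D_{P_j}(K)-\mu(P)D_P(K)=\mu(P)i(K)$. The function $i$ is non-increasing and takes values in $[0,\log k]$. Hence, if $\dist(z,z')\leq r$,
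$$\int_{-U}^U\big(i(e^{-\tau}z')-i(e^{-\tau}z)\big)\,d\tau\leq\int_{-U}^U\big(i(e^{-\tau-r}z)-i(e^{-\tau}z)\big)\,d\tau\leq r\log k.\qedhere$$
\end{proof}

To study $\psi_P$ near a point $z$, we make a linear change of variables so that $z=I$. This replaces $\ZZ^2$ by another lattice of covolume $1$, which makes no difference to what follows. Put $t=e^{-\tau}$ and $u=\log p_{tI}$, write $\partial=\sqrt t\,\nabla$ for the rescaled gradient on the torus and let
$$v=\partial u,\qquad M=I+\partial^2u,\qquad m=\tfrac12\tr M,\qquad N=\big(\tfrac12(M_{11}-M_{22}),\,M_{12}\big).$$
If $Y=X+\zeta$, where $\zeta$ is a Gaussian with covariance $tI$, then $v(Y)=-\EE(\zeta\mid Y)/\sqrt t$ and $M(Y)=\Cov(\zeta\mid Y)/t$. In particular, the eigenvalues $m\pm|N|$ of $M$ are non-negative. For a function $f$ of $\tau$ and $y$, we write $\EE f$ for its integral against $p_{tI}$ and $\av f=\int_{-U}^U\EE f\,d\tau$. The \textit{energy} of $P$ at $z$ is then
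$$Q_P(z)=\av{|N|^2}.$$

\begin{lem}\label{lem:concave}
We have $\frac d{d\tau}D_P(e^{-\tau}z)=\EE(1-m)\in[0,1]$. Moreover, $\psi_P''\leq1$ along every unit-speed geodesic and $|\Delta\psi_P+2Q_P|\leq2$.
\end{lem}

\begin{proof}
When $K=\diag(t_1,t_2)$, the heat equation and integration by parts give
$$\frac{\partial D_P}{\partial t_i}=-\frac12\int p\,(\log p)_i^2=\frac12\int p\,(\log p)_{ii},\qquad\frac{\partial^2D_P}{\partial t_1\partial t_2}=\frac12\int p\,(\log p)_{12}^2,$$
where $p=p_K$ and subscripts on $\log p$ denote derivatives. The first formula shows that the derivative in the statement equals both $\frac12\EE|v|^2$ and $\EE(1-m)$.

Now let $f(a,b)=D_P(\diag(e^{-a},e^{-b}))$, so that $f_{ab}(\tau,\tau)=\frac12\EE M_{12}^2$. Along the geodesic $\diag(e^s,e^{-s})$, we have $\psi_P=\int f(\tau-s,\tau+s)\,d\tau$. Since $(\partial_b-\partial_a)^2=(\partial_a+\partial_b)^2-4\partial_a\partial_b$, the second derivative at $s=0$ is
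$$\big[\EE(1-m)\big]_{\tau=-U}^{\tau=U}-2\av{M_{12}^2},$$
where the first term lies in $[-1,1]$. Any other geodesic through $z$ is obtained by rotating the coordinates. The perpendicular one corresponds to a rotation through $\pi/4$, which replaces $M_{12}$ by $\pm\frac12(M_{11}-M_{22})$. Adding these two second derivatives gives the Laplacian.
\end{proof}

We now let $B$ be a planar Brownian motion independent of $X$ and put $Y_\tau=X+B_{e^{-\tau}}$. By time reversal~\cite{HP}, $Y$ is a diffusion on the torus satisfying $dY=\sqrt t\,(v\,d\tau+dW)$, where $W$ is a Brownian motion. We evaluate $u$, $v$ and $M$ along this process. The heat equation reads $u_\tau=-\frac12(\tr\partial^2u+|v|^2)$. Differentiating it and applying It\^o's formula, we find that
\begin{equation}\label{eq:sde}
du=\tfrac12|v|^2\,d\tau+v\cdot dW,\quad dv=-\tfrac12v\,d\tau+(M-I)\,dW,\quad dM=(M-M^2)\,d\tau+\partial M\cdot dW.
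\end{equation}
In particular,
\begin{equation}\label{eq:mN}
dm=(m-m^2-|N|^2)\,d\tau+\partial m\cdot dW,\qquad dN=(1-2m)N\,d\tau+\partial N\cdot dW.
\end{equation}
All coefficients are bounded for $|\tau|\leq U$, so the stochastic integrals have mean zero.

The next lemma says that if the energy is small, then $M$ spends almost all of its time near $I$, where $P$ looks two-dimensional, or near $0$, where it looks like a point. Let
$$\omega=|N|^2+\min(m,1)(1-m)^2.$$

\begin{lem}\label{lem:key}
Write $Q=Q_P(z)$. Then:
\begin{enumerate}
\item $\av\omega+\av{|\partial m|^2\one_{m\leq4}}\lesssim1+Q$;
\item if $F$ is a $C^2$ function on the positive-semidefinite matrices with $F(0)=F(I)=0$ and $|F(M)|\leq C(1+m)$, then $|\av{F(M)}|\lesssim1+Q$, where the constant depends only on $C$ and the $C^2$ norm of $F$ on $\{m\leq4\}$;
\item $\av{\min(m,1)^2|v|^2}\lesssim1+Q$.
\end{enumerate}
\end{lem}

\begin{proof}
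Let $V=\av{|\partial m|^2\one_{m\leq4}}$ and $V'=\av{m^2\one_{m\geq3}}$. We will apply It\^o's formula to several functions which are $O(1+m)$. Since $\EE m\leq1$, the boundary terms at $\tau=\pm U$ are always $O(1)$.

First, let $f$ be a smooth convex function with $f=0$ on $[0,2]$ and $f'=1$ on $[3,\infty)$. By~\eqref{eq:mN}, $\av{f'(m)(m^2-m+|N|^2)}=\frac12\av{f''(m)|\partial m|^2}+O(1)$, so $V'\lesssim1+V$.

Next, the symmetry of third derivatives gives $\partial_1m=\partial_1N_1+\partial_2N_2$ and $\partial_2m=\partial_1N_2-\partial_2N_1$, so that $|\partial m|^2\leq2|\partial N|^2$. Let $G$ be a smooth convex radial function on $\RR^2$ with $G(N)=\frac12|N|^2$ for $|N|\leq4$ and $|\nabla G(N)|\leq\min(|N|,5)$. Since $|N|\leq m$, applying It\^o's formula to $G(N)$ yields
$$\tfrac14V\leq\tfrac12\av{|\partial N|^2\one_{|N|\leq4}}\leq\av{(2m-1)N\cdot\nabla G(N)}+O(1)\lesssim1+Q+\av{m|N|\one_{m\geq3}}.$$
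The last term is at most $\sqrt{QV'}$. Together with $V'\lesssim1+V$, this shows that $V+V'\lesssim1+Q$.

Finally, take $f$ with $f'(m)=(1-m)\chi(m)$, where $\chi\geq0$ is smooth, equals $1$ on $[0,3]$ and vanishes on $[4,\infty)$. Then~\eqref{eq:mN} gives $\av{\chi(m)m(1-m)^2}\lesssim1+Q+V$, which completes the proof of the first statement.

For the second, note that $\av{M-M^2}=O(1)$ by~\eqref{eq:sde}. The function $F(M)+dF_I(M-M^2)$ vanishes at $0$, vanishes to second order at $I$ and is $O(1+m^2)$. It is therefore $O(\omega)$ and the first statement applies.

For the third, let $\chi$ now be a smooth function comparable to $\min(m,1)$ which is constant for $m\geq2$. Integrating by parts on the torus, we have
$$\EE\,\chi^2|v|^2=2\,\EE(1-m)\chi^2-2\,\EE\,\chi\chi'\,v\cdot\partial m\leq2\,\EE(1-m)\chi^2+\tfrac12\EE\,\chi^2|v|^2+2\,\EE\,\chi'^2|\partial m|^2.$$
We now rearrange, integrate in $\tau$ and apply the first two statements.
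\end{proof}

We can now show that the energy at one point controls $\psi_P$ on any ball around it.

\begin{lem}\label{lem:harnack}
If $\dist(z,z')\leq r$, then $|\nabla\psi_P(z')|\lesssim_r1+Q_P(z)$.
\end{lem}

\begin{proof}
Since $\psi_P''\leq1$ along geodesics, $|\nabla\psi_P(z')|$ is at most $1/2$ plus the oscillation of $\psi_P$ on $B(z',1)$. After increasing $r$, it therefore suffices to bound $|\psi_P(z')-\psi_P(z)|$. As usual, we take $z=I$.

For a random vector $\xi$, let $\nu(\xi)=\frac12\log\det(2\pi e\Cov\xi)-h(\xi)$, where $h$ is the differential entropy. This is the relative entropy of $\xi$ with respect to the Gaussian with the same mean and covariance. Hence, it is non-negative, is invariant under invertible affine maps and does not increase when an independent Gaussian is added to $\xi$.

Fix a matrix $0\prec k\prec I$ and write $Y=X+\zeta$ with $\zeta=\xi'+\xi$, where $\xi'$ and $\xi$ are independent Gaussians with covariances $tk$ and $t(I-k)$. The pairs $(X+\xi',\xi)$ and $(Y,\xi)$ have the same entropy, so $D_P(tk)-D_P(tI)=h(\xi)-h(\xi\mid Y)$. Moreover, $\xi=(I-k)(\zeta+\zeta_k)$, where $\zeta_k$ is a Gaussian with covariance $t((I-k)^{-1}-I)$ which is independent of $(X,\zeta)$. Let $\nu_k$ be the value of $\nu$ on the conditional law of $\zeta+\zeta_k$ given $Y$. Then $\nu_k$ is non-increasing in $k$ and, since $\Cov(\zeta\mid Y)=tM$,
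\begin{equation}\label{eq:gauss}
D_P(tk)-D_P(tI)=\EE\big(\Phi_k(M)+\nu_k\big),\qquad\Phi_k(M)=-\tfrac12\log\det\big(k+(I-k)^{1/2}M(I-k)^{1/2}\big).
\end{equation}
Note that $\Phi_k(I)=0$ and $\Phi_k(0)=-\frac12\log\det k$.

Let $a=r+1$ and set $k_1=e^{-a}z'$, $k_2=e^{-a}I$ and $k_3=e^{-2a}I$, so that $k_3\preceq k_1,k_2\prec I$. By Lemma~\ref{lem:concave}, $|D_P(tz')-D_P(tI)|\leq r$ for all $t$, so we may shift the range of integration by $a$ at a cost of $O_r(1)$. Thus,~\eqref{eq:gauss} gives
$$|\psi_P(z')-\psi_P(I)|\leq|\av{\Phi_{k_1}(M)-\Phi_{k_2}(M)}|+\av{\nu_{k_3}}+O_r(1).$$
Similarly, the integral of $D_P(tk_3)-D_P(tI)$ over $|\tau|\leq U$ is $2a\av{1-m}+O_r(1)$, so
$$\av{\nu_{k_3}}=\av{2a(1-m)-\Phi_{k_3}(M)}+O_r(1).$$
Both $\Phi_{k_1}-\Phi_{k_2}$ and $2a(1-m)-\Phi_{k_3}$ vanish at $0$ and $I$, so the result follows from the second part of Lemma~\ref{lem:key}.
\end{proof}

\section{Bounding the energy}\label{sec:energy}

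From here on, $\Sigma$ is a fixed tree-like set and constants may depend on it. We discard the null set of points with non-trivial stabiliser in $\Gamma$, so that joining $x$ to $sx$ for each $s\in\Sigma$ defines a forest. Call a set $A$ of positive measure an \textit{$L$-core} if the subgraph induced on $A$ has minimum degree at least $2$ and contains no path of $L$ vertices which all have degree $2$. We begin with a standard pruning argument.

\begin{lem}\label{lem:core}
If $\bar d(A)>d_0>2$ and $L\geq2/(d_0-2)$ is an integer, then $A$ contains an $L$-core $A'$ with $\bar d(A')>d_0$.
\end{lem}

\begin{proof}
Deleting $E$ from $A$ decreases $\int_A\deg_A$ by $\int_E(2\deg_A-\deg_E)$. If $E$ is the set of points of degree at most $1$, this is at most $2\mu(E)$. Suppose instead that $E$ is the union of all paths of $L$ vertices of degree $2$. Its components are paths with at least $L$ vertices, so, since $\Gamma$ preserves $\mu$, their endpoints have measure at most $2\mu(E)/L$. The decrease is then at most $(2+2/L)\mu(E)$. In neither case does the positive quantity $\int_A(\deg_A-d_0)$ go down. We perform the two deletions alternately and let $A'$ be the intersection of the resulting sets. Any violation of the definition of a core in $A'$ would already be present at all late stages, and so would have been deleted.
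\end{proof}

Let $A$ be an $L$-core. For a reduced word $g=s_n\cdots s_1$, write $g_i=s_i\cdots s_1$. We say that $g$ \textit{extends} each $g_i$, call $s_1$ its first letter and say that $g$ is \textit{admissible} at $x$ if $g_ix\in A$ for $0\leq i\leq n$. In that case, we put
$$w(x,g)=\prod_{i=1}^{n-1}\frac1{\deg_A(g_ix)-1},$$
and otherwise $w(x,g)=0$. These are the weights of the non-backtracking walk on $A$. We have $w(x,g)=w(gx,g^{-1})$ and, for a non-empty word $h$, the sum of $w(x,g)$ over all $g\in\Gamma_n$ extending $h$ is $w(x,h)$. In particular, $\sum_{g\in\Gamma_n}w(x,g)=\deg_A(x)$ for $x\in A$. Finally, if $g$ is admissible at $x$ and $0<i<n$, then
\begin{equation}\label{eq:reroot}
w(x,g)=\frac{w(y,h)\,w(y,h')}{\deg_A(y)-1},\qquad\text{where }y=g_ix,\ h=g_i^{-1},\ h'=gg_i^{-1}.
\end{equation}
Here $(h,h')$ ranges over the pairs in $\Gamma_i\times\Gamma_{n-i}$ with different first letters.

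We say that two geodesic segments form an \textit{$(R,\alpha)$-cross} if they meet at a point of $B(o,R-1)$ at an angle between $\alpha$ and $\pi-\alpha$ and their endpoints lie outside $B(o,R)$.

\begin{lem}\label{lem:config}
For every $L$, there are $n_0$, $R\geq2$ and $\alpha>0$ with the following property. At each point of an $L$-core, there are admissible words $h_1,h_1',h_2,h_2'\in\Gamma_{n_0}$, where $h_j$ and $h_j'$ have different first letters, such that the segments $[f_1^{-1}\cdot o,f_1'^{-1}\cdot o]$ and $[f_2^{-1}\cdot o,f_2'^{-1}\cdot o]$ form an $(R,\alpha)$-cross whenever $f_j$ extends $h_j$ and $f_j'$ extends $h_j'$ for $j=1,2$.
\end{lem}

\begin{proof}
Since $\Gamma$ is a finitely generated discrete group of isometries of $\HH$, a theorem of Floyd~\cite{Fl} says that $g\mapsto g^{-1}\cdot o$ extends continuously to a map from the ends of the Cayley tree to $\partial\HH$ which is at most two-to-one.

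The admissible words at a point form a rooted subtree with minimum degree at least $2$ and no path of $L$ vertices of degree $2$. The space of all such subtrees is compact. Fix one of them and two edges at its root. The ends reached through either edge form a non-empty perfect set. We may therefore choose ends $\xi_1$ and $\xi_1'$, one through each edge, and then ends $\xi_2$ very close to $\xi_1$ and $\xi_2'$ very close to $\xi_1'$, so that all four have distinct images in $\partial\HH$. After swapping $\xi_1'$ and $\xi_2'$ if necessary, the geodesic joining the images of $\xi_1$ and $\xi_1'$ crosses the one joining the images of $\xi_2$ and $\xi_2'$. By continuity, sufficiently long initial segments of these four ends have the required property for some $R$ and $\alpha$. The same words work for all nearby subtrees, so the lemma follows by compactness.
\end{proof}

For a set $P$ and a geodesic segment $\gamma$, define
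$$J(P)=\mu(P)\int_{B(o,1)}(1+Q_P(z))\,dz,\qquad\beta(P,\gamma)=\mu(P)\int_\gamma(1-\psi_P'').$$
The second integrand is non-negative, so $\beta$ increases with $\gamma$. By Lemma~\ref{lem:concave} and the divergence theorem, $J(P)$ is within $O(\mu(P))$ of $-\frac12$ times the flux of $\nabla\Psi_P$ out of $B(o,1)$, while $\beta(P,\gamma)$ is $\mu(P)$ times the length of $\gamma$ plus the difference between the derivatives of $\Psi_P$ at its endpoints. Lemma~\ref{lem:add} therefore shows that, for any partition of $P$ into $P_1,\dots,P_k$,
\begin{equation}\label{eq:add}
J(P)=\sum_iJ(P_i)+O_k(\mu(P)),\qquad\beta(P,\gamma)=\sum_i\beta(P_i,\gamma)+O_k(\mu(P)).
\end{equation}

\begin{lem}\label{lem:cross}
If $\gamma_1$ and $\gamma_2$ form an $(R,\alpha)$-cross, where $R\geq2$, then
$$J(P)\lesssim_{R,\alpha}\beta(P,\gamma_1\cap B(o,R))+\beta(P,\gamma_2\cap B(o,R))+\mu(P).$$
\end{lem}

\begin{proof}
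Write $\psi=\psi_P$, let $b$ be the sum of the two $\beta$ terms divided by $\mu(P)$ and let $Z$ be the supremum of $|\nabla\psi|$ on $B(o,R)$. Since $J(P)\lesssim\mu(P)(1+Z)$, it suffices to show that $Z\lesssim_{R,\alpha}b+1$. We may suppose that $Z$ is large. Then Lemmas~\ref{lem:concave} and~\ref{lem:harnack} give $\Delta\psi\leq-cZ$ throughout $B(o,R)$ for some $c=c(R)>0$.

We work in normal coordinates at the crossing point, writing $\lambda$ for the affine function which agrees with $\psi$ to first order there. Let $0<r\leq1$. At points of $\gamma_1\cup\gamma_2$ within $r$ of the origin, we have $\psi\geq\lambda-br$. The geodesic between two such points stays within $O(r^3)$ of the straight segment between them, when both are parametrised at constant speed, and $\psi''\leq1$ along this geodesic. Hence,
$$\psi\geq\lambda-br-O(r^2+Zr^3)$$
on all such straight segments. These cover the circle of radius $c'r$ about the origin for some $c'=c'(\alpha)>0$. The average of $\lambda$ on this circle is $\psi(0)$, whereas, since $\Delta\psi\leq-cZ$, the average of $\psi$ is at most $\psi(0)-c''Zr^2$ for some $c''=c''(R,\alpha)>0$. Thus, $c''Zr^2\leq br+O(r^2+Zr^3)$ and the result follows on taking $r$ to be a small constant.
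\end{proof}

We now bound the energy of a core. The point is that the total amount by which $\psi_P$ bends along a geodesic is controlled by its gradient at the two ends, however long the geodesic is, whereas each step of a long path in the core contributes a fixed proportion of the energy.

\begin{lem}\label{lem:energy}
For every $L$, there is $C_0$ such that, for any $L$-core $A$, there is $z\in B(o,1)$ with $Q_A(z)\leq C_0$ for all $U$.
\end{lem}

\begin{proof}
Since $Q_A$ increases with $U$, it suffices, by monotone convergence, to show that $J(A)\lesssim_L\mu(A)$ for each $U$. Let $n_0,R,\alpha$ be as in Lemma~\ref{lem:config} and let $n$ be a large integer. Throughout the proof, $C$ and $c$ denote positive constants which may depend on $L$, but not on $n$.

Let $\cP$ be the partition of $A$ according to which words of length at most $n$ are admissible. For $g\in\Gamma_n$, let $\cP_g$ be the partition of $\{x:w(x,g)>0\}$ into level sets of $w(\cdot,g)$ and let $\gamma_g$ be the geodesic segment from $o$ to $g^{-1}\cdot o$. If $P\in\cP_g$, then $gP\in\cP_{g^{-1}}$ and each $g_iP$ is a union of members of $\cP$. We will estimate
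$$\mathcal B=\sum_{g\in\Gamma_n}\sum_{P\in\cP_g}w(P,g)\,\beta(P,\gamma_g)$$
in two ways.

By~\eqref{eq:equiv} and Lemma~\ref{lem:harnack},
$$\beta(P,\gamma_g)\leq|\nabla\Psi_P(o)|+|\nabla\Psi_{gP}(o)|+O_n(\mu(P))\leq C(J(P)+J(gP))+O_n(\mu(P)).$$
By symmetry, the terms $J(P)$ and $J(gP)$ contribute equally to $\mathcal B$. Splitting each $P$ into members of $\cP$ and using~\eqref{eq:add} and $\sum_gw(x,g)\leq d$, we obtain
\begin{equation}\label{eq:upper}
\mathcal B\leq CJ(A)+O_n(\mu(A)).
\end{equation}

In the other direction, since $\Gamma$ is discrete, each point of $\HH$ lies in at most $C$ of the balls $B(g_i^{-1}\cdot o,R)$. Hence, by~\eqref{eq:equiv},
$$C\beta(P,\gamma_g)\geq\sum_{n_0\leq i\leq n-n_0}\beta\big(g_iP,(g_i\cdot\gamma_g)\cap B(o,R)\big).$$
In the notation of~\eqref{eq:reroot}, $g_i\cdot\gamma_g$ is the segment $[h^{-1}\cdot o,h'^{-1}\cdot o]$. Splitting $g_iP$ into members of $\cP$, we see that the $i$th terms contribute
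$$\sum_{P\in\cP}\sum_{(h,h')}\frac{w(P,h)\,w(P,h')}{\deg_A(P)-1}\,\beta\big(P,[h^{-1}\cdot o,h'^{-1}\cdot o]\cap B(o,R)\big)+O_n(\mu(A))$$
to the resulting lower bound for $C\mathcal B$. Fix $P\in\cP$ and take the words given by Lemma~\ref{lem:config} at a point of $P$. For each of $j=1,2$, the pairs $(h,h')$ which extend $(h_j,h_j')$ have total weight at least $d^{-2n_0-1}$. Moreover, any segment with $j=1$ forms an $(R,\alpha)$-cross with any segment with $j=2$. By Lemma~\ref{lem:cross}, the inner sum is therefore at least $cJ(P)-C\mu(P)$. Summing over $P$ and $i$, we get
$$\mathcal B\geq c(n-2n_0)J(A)-O_{n,L}(\mu(A)).$$
Since $J(A)$ is finite, comparing this with~\eqref{eq:upper} for $n$ sufficiently large in terms of $L$ completes the proof.
\end{proof}

\section{Bounding the average degree}\label{sec:degree}

In this section, we fix $z\in B(o,1)$ and measure distances in the plane with the norm $|z^{-1/2}x|$, in which a ball of radius $r$ still has area $\pi r^2$. We identify subsets of $\TT$ with their periodic lifts. Given $0<\eps\leq1/2$ and $\ell>0$, we say that $x\in A$ is \textit{$(\eps,\ell)$-isolated} with radius $r=r(x)$ if
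\begin{equation}\label{eq:isolated}
\mu(A\cap B(x,r))=e^{-\eps\ell}\pi r^2\qquad\text{and}\qquad\mu(A\cap B(x,e^{\ell/4}r))\leq\pi r^2.
\end{equation}
We first show that a small set of bounded energy consists mostly of such points.

\begin{lem}\label{lem:isolated}
For all $C_0$ and $0<\eps\leq1/2$, there are $q$ and $\ell_0$ such that the following holds. Suppose that $\ell_1\geq\ell_0$, that $\ell_{j+1}>\ell_j/\eps$ for $1\leq j<q$, that $0<\mu(A)<e^{-\ell_q}$ and that $Q_A(z)\leq C_0$ for all $U$. Then there are $j\leq q$ and a set $G\subseteq A$ with $\mu(G)\geq(1-\eps)\mu(A)$ whose points are all $(\eps,\ell_j)$-isolated, with a measurable choice of radius.
\end{lem}

\begin{proof}
We change variables so that $z=I$. For $x\in A$ and $0<\ell\leq\ell_q$, let $\sigma(\ell)$ be the least $\tau$ for which the density of $A$ in $B(x,e^{-\tau/2})$ is at least $e^{-\ell}$. This density is continuous in $\tau$, tends to $\mu(A)$ as $\tau\to-\infty$ and, for almost every $x$, tends to $1$ as $\tau\to\infty$. Hence, $\sigma(\ell)$ is finite, the density at $\sigma(\ell)$ is exactly $e^{-\ell}$ and the intervals $I_j=[\sigma(\ell_j),\sigma(\eps\ell_j)]$ are disjoint.

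Say that $j$ is \textit{slow} for $x$ if $|I_j|>\ell_j$. If $j$ is not slow, then $x$ is $(\eps,\ell_j)$-isolated with radius $r=e^{-\sigma(\eps\ell_j)/2}$. Indeed, the ball of radius $e^{|I_j|/2}r$ meets $A$ in measure $e^{|I_j|-\ell_j}\pi r^2\leq\pi r^2$ and, since it contains $B(x,r)$, we also have $|I_j|\geq(1-\eps)\ell_j\geq\ell_j/2$. It is therefore enough to show that, for $X$ uniform in $A$, the expected number of slow $j$ is $O(1+C_0)$.

We use the process $Y$ of Section~\ref{sec:entropy} with $P=A$. Since $\tau=\sigma(\ell)$ is determined by $X$, the vector $(Y_\tau-X)/\sqrt t$ is a standard Gaussian given $X$. Suppose that it has length at most $3$. Then $A\cap B(Y_\tau,4\sqrt t)$ has measure at least $e^{-\ell}\pi t$, while, by the minimality of $\sigma(\ell)$, the measure of $A\cap B(Y_\tau,s\sqrt t)$ is at most $e^{-\ell}\pi(s+4)^2t$ for all $s$. Integrating these bounds against the Gaussian density and its gradient, we find that
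$$u=-\ell-\log\mu(A)+O(1)\qquad\text{and}\qquad|v|=O(1)$$
at time $\sigma(\ell)$. Given $X$, these estimates hold at both ends of $I_j$ with probability at least $1/2$. If they do and $j$ is slow, then, across $I_j$, the process $u$ increases by $(1-\eps)\ell_j+O(1)$ and the process
$$\lambda=u+\tfrac12|v|^2-\tau$$
decreases by at least $\eps\ell_j-O(1)$. For $\ell_0$ sufficiently large, both changes are at least $1$.

By~\eqref{eq:sde}, $d\lambda=(m^2-2m+|N|^2)\,d\tau+Mv\cdot dW$. Fix a smooth function $f$ which equals $0$ on $[0,1/4]$ and $1$ on $[3/4,\infty)$ and consider the three continuous semimartingales
$$\int\one_{m\geq1/4}\,du,\qquad\int\one_{m\leq3/4}\,d\lambda,\qquad f(m)$$
on $[-U,U]$. On an interval where both $u$ and $\lambda$ change by at least $1$, one of these has oscillation at least $1$, according to whether $m\geq1/4$ throughout, $m\leq3/4$ throughout or neither. By Lemma~\ref{lem:key}, for each of the three, the expected total variation of the drift and the expected quadratic variation of the martingale part are $O(1+C_0)$.

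For such a process, the largest number of disjoint intervals with oscillation at least $1$ has expectation $O(1+C_0)$. To see this, note that each such interval either carries at least $1/2$ of the variation of the drift or contains one of the successive stopping times at which the martingale part has moved by a further $1/8$. The expected number of these times is at most $64$ times the expected quadratic variation. This argument applies to each sample path, so it does not matter that the $I_j$ depend on $X$. We conclude that the expected number of slow $j$ with $I_j\subseteq[-U,U]$ is $O(1+C_0)$, and it only remains to let $U\to\infty$.
\end{proof}

The next lemma is the only place where we use the norm of a matrix to our advantage.

\begin{lem}\label{lem:overlap}
Suppose that $\mu(A)$ is sufficiently small in terms of $\ell$ and that $G\subseteq A$ consists of $(\eps,\ell)$-isolated points, with a measurable choice of radius. If $g\in\GL_2(\ZZ)$ and $\|g\|\leq e^{\ell/6-1}$, then
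$$\mu(G\cap g^{-1}G)\lesssim e^{2\eps\ell}\|g\|^{-1}\mu(A).$$
\end{lem}

\begin{proof}
Let $\Lambda$ be the operator norm of $g$, and so also of $g^{-1}$, for our chosen norm on the plane. Then $\|g\|/e\leq\Lambda\leq e^{\ell/6}$. By symmetry, it suffices to bound the measure of the set $E$ of $y\in G\cap g^{-1}G$ with $r(gy)\leq r(y)$.

Since $\mu(A\cap B(x,r))\lesssim(1+r)^2\mu(A)$, all of the radii are small, so the balls $B(x,r(x))$ embed in $\TT$. By the Vitali covering lemma, there are disjoint balls $B(x_i,r_i)$ with $x_i\in E$ and $r_i=r(x_i)$ such that $E$ is covered by the sets $E_i=\{y\in E\cap B(x_i,5r_i):r(y)\leq2r_i\}$. By~\eqref{eq:isolated}, $\sum_i\pi r_i^2\leq e^{\eps\ell}\mu(A)$, so it is enough to prove that $\mu(gE_i)\lesssim e^{\eps\ell}r_i^2/\Lambda$.

Write $r=r_i$ and lift to the plane. The set $gE_i$ lies in an ellipse with semi-axes $5r\Lambda$ and $5r/\Lambda$ and each of its points is isolated with radius at most $2r$. Consider first the points $y\in gE_i$ with $e^{\ell/4}r(y)\leq20r\Lambda$. The set $A$ has density at most $e^{-\ell/2}$ in $B(y,e^{\ell/4}r(y))$ and all of these balls lie in a single ball of radius $25r\Lambda$. By the covering lemma again, such points have measure $O(e^{-\ell/2}r^2\Lambda^2)=O(r^2/\Lambda)$.

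We divide the other points of $gE_i$ into classes with $\rho/2<r(y)\leq\rho$, where $\rho=2r,r,r/2,\dots$. Take a maximal $2\rho$-separated subset $y_1,\dots,y_k$ of one class. The balls $B(y_j,r(y_j))$ are disjoint and each meets $A$ in measure at least $e^{-\eps\ell}\pi\rho^2/4$. They all lie in $B(y_1,12r\Lambda)\subseteq B(y_1,e^{\ell/4}r(y_1))$, which meets $A$ in measure at most $\pi\rho^2$. Hence, $k\leq4e^{\eps\ell}$. The class is covered by the balls $B(y_j,2\rho)$, each of which meets the ellipse in area at most $40\rho r/\Lambda$. Summing over $\rho$ gives the required bound.
\end{proof}

We now have everything we need for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\theta=\theta(\Sigma)$. Choose $\eta>0$ with $\log(d_0-1)\geq\max(0,\log\theta)+4\eta$, let $\kappa=6(1+\log\max_{s\in\Sigma}\|s\|)$ and let
$$\eps=\min\Big(\frac12,\frac\eta{2\kappa},\frac\eta{2d\log d}\Big).$$
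Take an integer $L\geq2/(d_0-2)$, then $C_0$ from Lemma~\ref{lem:energy} and $q$ from Lemma~\ref{lem:isolated}. Finally, choose integers $n_1<\dots<n_q$, with $n_1$ sufficiently large and $n_{j+1}>n_j/\eps$, and let $\delta$ be sufficiently small in terms of all of these.

Suppose that $\mu(A)\leq\delta$ and $\bar d(A)>d_0$. By Lemma~\ref{lem:core}, we may assume that $A$ is an $L$-core. Lemma~\ref{lem:energy} and Lemma~\ref{lem:isolated}, applied with $\ell_j=\kappa n_j$, give some $n=n_j$ and a set $G$ of $(\eps,\kappa n)$-isolated points with $\mu(A\setminus G)\leq\eps\mu(A)$. By the choice of $\kappa$, Lemma~\ref{lem:overlap} applies to every $g\in\Gamma_n$.

Choose $(x,g)\in A\times\Gamma_n$ at random with density proportional to $w(x,g)$. By~\eqref{eq:reroot}, each point $g_ix$ has density proportional to $\deg_A$ on $A$. Therefore, $-\log w(x,g)$ has mean $(n-1)h$, where
$$h=\frac{\int_A\deg_A\log(\deg_A-1)}{\int_A\deg_A}\geq\log(\bar d(A)-1)\geq\log(d_0-1).$$
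Here, as in the work of Alon, Hoory and Linial~\cite{AHL}, we used the convexity of $t\log(t-1)$ for $t\geq2$. Since $-\log w(x,g)\leq(n-1)\log d$, we have $w(x,g)\leq e^{-(n-1)(h-\eta)}$ with probability at least $\eta/\log d$. The probability that $x$ or $gx$ lies outside $G$ is at most $d\eps\leq\eta/(2\log d)$. It follows that
$$\frac\eta{2\log d}\leq e^{-(n-1)(h-\eta)}\sum_{g\in\Gamma_n}\frac{\mu(G\cap g^{-1}G)}{\mu(A)}\lesssim e^{-n(h-\eta)}e^{2\eps\kappa n}\sum_{g\in\Gamma_n}\|g\|^{-1}.$$
For large $n$, the last sum is at most $(\theta e^\eta)^n$, so the right-hand side is at most $e^{-\eta n}$. Since $n\geq n_1$, this is a contradiction.
\end{proof}

\section{Shears and thin groups}\label{sec:apps}

To apply Theorem~\ref{thm:main}, we need to estimate $\theta(\Sigma)$. Suppose that $g$ is an alternating product of powers of $S$ and $T$ with exponents $a_1,\dots,a_r$, each of absolute value at least $2$. If $|x|\leq|y|$ and $|a|\geq2$, then the first coordinate of $T^a(x,y)$ has absolute value at least $(|a|-1)|y|$, so it is now the larger one, and similarly for $S$. Starting from the vector $(1,1)$, we see that
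\begin{equation}\label{eq:pingpong}
\sqrt2\,\|g\|\geq\prod_{i=1}^r(|a_i|-1).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:lossless}]
The first claim is immediate from Theorem~\ref{thm:main}. If $B=A\cup\Sigma A$, then counting the edges that meet $A$ gives $\bar d(B)\mu(B)\geq(2d-\bar d(A))\mu(A)$, which implies the second. The two displayed matrices are $T^3S^3$ and $T^{-3}S^{-3}$. A reduced word of length $n$ in them is an alternating product with exponents in $\{\pm3,\pm6\}$ whose absolute values sum to $6n$. By~\eqref{eq:pingpong}, its norm is at least $4^n/\sqrt2$. Hence, $\Sigma$ is tree-like and, since $|\Gamma_n|=4\cdot3^{n-1}$, we have $\theta(\Sigma)\leq3/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shears}]
For the first statement,~\eqref{eq:pingpong} shows that $\Sigma$ is tree-like and that, for $0<x<1$,
$$\sum_nx^n\sum_{g\in\Gamma_n}\|g\|^{-1}\lesssim\sum_{r\geq0}\Big(\sum_{j\geq1}\frac{2x^j}{kj-1}\Big)^r\leq\sum_{r\geq0}\Big(\frac2{k-1}\log\frac1{1-x}\Big)^r.$$
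This converges for $x<1-e^{-(k-1)/2}$, so $\theta(\Sigma)\leq1+(e^{(k-1)/2}-1)^{-1}$, as required.

For the second, let $\phi(x,y)=(x,-y)$ and $\rho(x,y)=(y,-x-y)$ and take $\Sigma=\{\rho^i\phi\rho^{-i}:i=0,1,2\}$. These involutions act on $\HH$ as the reflections in the sides of the Farey triangle with vertices $\pm(1,0),\pm(0,1),\pm(1,-1)$. Thus, $\Sigma$ is tree-like and $\Gamma_n$ corresponds to the Farey triangles at distance $n$ from this one, with $\|g\|$ comparable to the length of the longest vertex. Since $\rho$ permutes the three branches, we need only consider the triangles $\{e,f,e+f\}$ in the positive quadrant. The $\ell^1$ norms $(a,b)$ of $e$ and $f$ start at $(1,1)$ and are replaced at each step by $(a,a+b)$ or $(a+b,b)$. The function
$$F(a,b)=\frac{a^2+ab+b^2}{(a+b)^3}$$
is comparable to $1/(a+b)$. If we normalise so that $a+b=1$ and put $s=2+ab\in[2,9/4]$, then
$$F(a,b)=3-s,\qquad F(a,a+b)+F(a+b,b)=\frac{5s^2-18s+27}{s^3}.$$
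The polynomial $7s^3(3-s)-5(5s^2-18s+27)$ is concave on $[2,9/4]$ and positive at both endpoints. Hence, $\theta(\Sigma)<7/5$ and all sufficiently small sets have $\bar d\leq12/5$. In particular, any sufficiently small $\rho$-invariant set $W$ satisfies $\mu(W\cap\phi W)\leq\frac45\mu(W)$ and so
$$\mu(W\cup\phi W)\geq\tfrac32\mu(W\cap\phi W).$$

Write $A^+=A\cup S^{\pm1}A\cup T^{\pm1}A$ and let $H$ be the group of the eight signed permutation matrices. Since $H$ normalises $\{S^{\pm1},T^{\pm1}\}$, we have $(hA)^+=hA^+$ for all $h\in H$. Suppose first that $A$ is $H$-invariant and let $W=A\cup\rho A\cup\rho^2A$. Since $\rho\in HT$, $\rho^2\in HS$ and $\phi\in H$, we have $A\subseteq W\cap\phi W$ and $W\cup\phi W\subseteq A^+$. Therefore, $\mu(A^+)\geq\frac32\mu(A)$.

For a general $A$, let $A_t$ be the set of points lying in at least $t$ of the eight sets $hA$. Each $A_t$ is $H$-invariant and has measure at most $8\mu(A)$, while each point of $A_t^+$ lies in at least $t$ of the sets $hA^+$. Hence,
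$$8\mu(A^+)\geq\sum_{t=1}^8\mu(A_t^+)\geq\frac32\sum_{t=1}^8\mu(A_t)=12\mu(A).\qedhere$$
\end{proof}

\section{Concluding remarks}

\noindent
{\bf The original shears.}
Theorem~\ref{thm:main} is best possible when $\theta(\Sigma)\leq1$, but we have no reason to believe that it is sharp otherwise. In particular, the following corrected form of Conjecture~\ref{conj:linial} remains open.

\begin{conj}
As $\mu(A)\to0$,
$$\mu(A\cup SA\cup TA)\geq(\tfrac43-o(1))\mu(A)\quad\text{and}\quad\mu(A\cup S^{\pm1}A\cup T^{\pm1}A)\geq(2-o(1))\mu(A).$$
\end{conj}

Lemmas~\ref{lem:energy} and~\ref{lem:isolated} make no assumption on $\theta(\Sigma)$, so, for any tree-like $\Sigma$, a very small core must consist mostly of isolated points. What is missing when $\theta(\Sigma)>1$ is a way to rule out a sparse family of clusters whose centres are approximately permuted by a large part of $\Gamma$, but which are not close to an exact finite orbit. \\

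\noindent
{\bf Rates.}
We have made no attempt to estimate $\delta$. It would be interesting to know whether, in the setting of Corollary~\ref{cor:lossless}, one has $\bar d(A)\leq2+O(1/\log(1/\mu(A)))$. \\

\noindent
{\bf Finite graphs.}
Our results do not produce finite lossless expanders. Lemma~\ref{lem:overlap} depends on the fact that a cluster is stretched into a long thin ellipse, and this has no counterpart in $(\ZZ/n\ZZ)^2$ when the cluster is a single vertex.

\begin{thebibliography}{99}

\bibitem{AHL} N. Alon, S. Hoory and N. Linial, The Moore bound for irregular graphs, {\it Graphs Combin.} {\bf 18} (2002), 53--57.

\bibitem{BGH} \'A. Backhausz, B. Gerencs\'er and V. Harangi, Entropy inequalities for factors of IID, {\it Groups Geom. Dyn.} {\bf 13} (2019), 389--414.

\bibitem{BW} R. Ba\~nuelos and G. Wang, Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms, {\it Duke Math. J.} {\bf 80} (1995), 575--600.

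\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus, {\it J. Amer. Math. Soc.} {\bf 24} (2011), 231--280.

\bibitem{CMP} E. Cs\'oka, P. Mester and G. Pete, Quantitative indistinguishability and sparse and dense clusters in factor of IID percolations, arXiv:2512.07740.

\bibitem{El} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, {\it Geom. Funct. Anal.} {\bf 23} (2013), 532--569.

\bibitem{Fl} W. J. Floyd, Group completions and limit sets of Kleinian groups, {\it Invent. Math.} {\bf 57} (1980), 205--218.

\bibitem{Fr} M. Fr\k{a}czyk, Infinitesimal containment and sparse factors of iid, arXiv:2512.09301.

\bibitem{GG} O. Gabber and Z. Galil, Explicit constructions of linear-sized superconcentrators, {\it J. Comput. System Sci.} {\bf 22} (1981), 407--420.

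\bibitem{GL} J. Greb\'ik and P. Lutz, Measure hyperfiniteness and lossless expansion, arXiv:2612.23305.

\bibitem{HP} U. G. Haussmann and \'E. Pardoux, Time reversal of diffusions, {\it Ann. Probab.} {\bf 14} (1986), 1188--1205.

\bibitem{Ho} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, {\it Ann. of Math.} {\bf 180} (2014), 773--822.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, {\it Bull. Amer. Math. Soc.} {\bf 43} (2006), 439--561.

\bibitem{Ka} N. Kahale, Eigenvalues and expansion of regular graphs, {\it J. ACM} {\bf 42} (1995), 1091--1106.

\bibitem{KK} A. Kamber and T. Kaufman, Combinatorics via closed orbits: number theoretic Ramanujan graphs are not unique neighbor expanders, arXiv:2103.04311.

\bibitem{LL} N. Linial and E. London, On the expansion rate of Margulis expanders, {\it J. Combin. Theory Ser. B} {\bf 96} (2006), 436--442.

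\bibitem{Ma} G. A. Margulis, Explicit constructions of expanders, {\it Problemy Pereda\v{c}i Informacii} {\bf 9} (1973), 71--80.

\bibitem{Oz} N. Ozawa, An example of a solid von Neumann algebra, {\it Hokkaido Math. J.} {\bf 38} (2009), 557--561.

\end{thebibliography}

\end{document}
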